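# Limits on Rescattering and Polarization in $B\to VV$ Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charm rescattering has been proposed as the origin of the small longitudinal fraction $f_L$ in $B\to\phi K^*$, and a model of it gave $f_L\simeq0.7$ in $B^+\to\rho^0K^{*+}$. We determine what rescattering can do without using a model. For two decays related by U-spin, CP-averaged polarization matrices $\Omega_d,\Omega_s$ are allowed if and only if $\Omega_d-\kappa\Omega_s$ and $\Omega_s-\kappa\Omega_d$ are positive semidefinite of rank at most one. The constant $\kappa=0.0435$ depends only on the CKM matrix. In the symmetry limit this gives $0.26\le f_L(\phi K^{*0})\le0.51$. Together with known electroweak relations it gives $0.36\le f_L(\rho^0K^{*+})\le0.78$ for arbitrary rescattering, with an error of $0.08$ on each end. The central values of the $B_{d,s}\to K^{*0}\bar K^{*0}$ data lie outside the allowed set. A U-spin breaking of 24% is necessary and sufficient for their rates, and forces a measurable loss of coherence between the polarization amplitudes.

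## 1. Introduction

The BaBar, Belle and LHCb Collaborations have measured polarization fractions in many $B$ decays to two light vector mesons. Table 1 lists the results needed here. The tree-dominated $\rho^+\rho^0$ mode is almost entirely longitudinal, as factorization suggests. In the other modes $f_L$ goes down to $0.16$. It also differs by almost a factor of four between the $B^0$ and $B_s$ decays to $K^{*0}\bar K^{*0}$, which are related by exchanging the $d$ and $s$ quarks (U-spin).

| Mode | ${\cal B}\times10^6$ | $f_L$ | $f_\perp$ |
|---|---|---|---|
| $B^0\to\phi K^{*0}$ | | $0.497\pm0.017$ | |
| $B_s\to\phi\phi$ | $18.4\pm1.8$ | $0.379\pm0.008$ | |
| $B^0\to\phi\phi$ | $<0.013$ (90% CL) | | |
| $B^+\to\rho^0K^{*+}$ | | $0.720\pm0.029$ | |
| $B^+\to\rho^+K^{*0}$ | $9.2\pm1.5$ | $0.48\pm0.08$ | |
| $B^+\to K^{*+}\bar K^{*0}$ | $0.91\pm0.29$ | | |
| $B^+\to\rho^+\rho^0$ | $24.0\pm1.9$ | $0.950\pm0.016$ | |
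| $B^0\to K^{*0}\bar K^{*0}$ | | $0.600\pm0.028$ | $0.24\pm0.03$ |
| $B_s\to K^{*0}\bar K^{*0}$ | | $0.159\pm0.012$ | $0.500\pm0.014$ |

*Table 1: Experimental results [1–4].*

Colangelo, De Fazio and Pham [5] showed that rescattering from $D_s^{(*)}D^{(*)}$ states can lower $f_L(\phi K^*)$. They concluded that $f_L(\rho K^*)$ then cannot be very large without new effects. Their estimate keeps only the absorptive part of a few diagrams and has an adjustable weight. Later calculations of rescattering [6] and of annihilation [7–9] also depend on hadronic models. None of them can say which data would rule out every such mechanism.

Flavour symmetry offers a way around this, and U-spin pairs were proposed as a test of the mechanisms in [10]. Two analytic results for such pairs are known. Gronau proved that their CP rate differences are opposite [11]. Fleischer and Recksiegel bounded a $b\to d$ penguin rate from below, neglecting the doubly Cabibbo-suppressed term in its $b\to s$ partner [12].

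The most recent analyses are numerical. The U-spin fit of [13] finds a solution when all helicity amplitudes are free, but none when the heavy-quark hierarchy is imposed. The SU(3) fit of [14] disagrees with the data by more than $5\sigma$, and leaves open whether a 30% breaking could account for this.

In this note we solve the U-spin problem for a pair of decays in closed form, including the interference terms and neglecting no amplitude. The conditions we find are necessary and sufficient. They are derived in Section 2 and applied to $\phi K^*$, $\rho K^*$ and $K^*\bar K^*$ in Section 3. Section 4 discusses their reach.

## 2. Polarization in the U-spin limit

We collect the amplitudes $({\cal A}_L,{\cal A}_\parallel,{\cal A}_\perp)$ in a complex vector. For a $\bar b\to\bar q$ transition, $q=d,s$, and its CP conjugate, the Standard Model gives

$$
A_q=\sum_{p=u,c,t}V_{pb}^*V_{pq}\,M_p,\qquad \bar A_q=\sum_{p=u,c,t}V_{pb}V_{pq}^*\,M_p . \tag{1}
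$$

The parity sign of the perpendicular component is absorbed in $\bar A_q$. We say that two decays form a *pair* if they have the same vectors $M_p$. In the U-spin limit this holds for decays related by $d\leftrightarrow s$.

The $M_p$ are exact hadronic matrix elements, and we leave them arbitrary. They include rescattering through every intermediate state, with its dispersive part, as well as annihilation and electroweak penguins. The model of [5] is the case $M_u=0$, with $M_t$ factorized and $M_c$ given by charmed-meson loops.

The CP-averaged observables form the Hermitian matrix

$$
\Omega_q=\tfrac12\,(A_qA_q^\dagger+\bar A_q\bar A_q^\dagger). \tag{2}
$$

Its diagonal entries are the polarized rates $\Gamma_q^\sigma=f_\sigma^q\Gamma_q$. In the standard CKM parametrization we define

$$
\sin2\chi=\sin2\theta_{12}\,\sin\delta\quad(0<\chi<\pi/4),\qquad \epsilon=\tan\chi,\qquad\kappa=\epsilon^2 . \tag{3}
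$$

With $\sin\theta_{12}=0.2250$ and $\delta=1.147\pm0.026$ [1], we have $\kappa=0.0435\pm0.0011$. Our main result is the following.

> *Two Hermitian matrices $\Omega_s,\Omega_d$ can be obtained from (1) and (2) for some $M_p$ if and only if $\Omega_s-\kappa\Omega_d$ and $\Omega_d-\kappa\Omega_s$ are both positive semidefinite and of rank at most one.*

To prove it, write $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$ and

$$
a_u=s_{13}c_{13}\,(M_u-s_{23}^2M_c-c_{23}^2M_t),\qquad a_c=s_{23}c_{23}c_{13}\,(M_c-M_t). \tag{4}
$$

These two vectors can take any values. Inserting the CKM elements in (1) gives exactly

$$
A_s=c_{12}\,a_c+s_{12}e^{i\delta}a_u,\qquad A_d=-s_{12}\,a_c+c_{12}e^{i\delta}a_u . \tag{5}
$$

The conjugate amplitudes follow from $\delta\to-\delta$.

We now make a real rotation, the same one that brings a polarization ellipse to its principal axes in optics. Let $\tan2\psi=\tan2\theta_{12}\cos\delta$, with $|\psi|<\pi/4$, and

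$$
X=a_c\cos\psi+a_u\sin\psi,\qquad Y=a_u\cos\psi-a_c\sin\psi . \tag{6}
$$

Then $A_s=uX+vY$ and $A_d=u'X+v'Y$. The matrix of these four coefficients is unitary, because both (5) and (6) are unitary. Its first row is

$$
u=c_{12}\cos\psi+s_{12}e^{i\delta}\sin\psi,\qquad v=-c_{12}\sin\psi+s_{12}e^{i\delta}\cos\psi .
$$

By the choice of $\psi$,

$$
\begin{aligned}
|u|^2-|v|^2&=\cos2\theta_{12}\cos2\psi+\sin2\theta_{12}\cos\delta\,\sin2\psi=\cos2\chi,\\
2u^*v&=\sin2\theta_{12}\cos\delta\,\cos2\psi-\cos2\theta_{12}\sin2\psi+i\sin2\theta_{12}\sin\delta=i\sin2\chi .
\end{aligned}
$$

Hence $|u|=\cos\chi$ and $v/u=i\epsilon$. Unitarity then gives $|v'|=\cos\chi$ and $u'/v'=-v^*/u^*=i\epsilon$.

Set $x=X\cos\chi$ and $y=Y\cos\chi$. Up to overall phases that depend only on the CKM matrix,

$$
A_s=x+i\epsilon y,\qquad \bar A_s=x-i\epsilon y,\qquad A_d=y+i\epsilon x,\qquad \bar A_d=y-i\epsilon x . \tag{7}
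$$

The vectors $x,y$ are arbitrary, and they are linear in the $M_p$. From (7),

$$
\Omega_s=xx^\dagger+\kappa\,yy^\dagger,\qquad \Omega_d=yy^\dagger+\kappa\,xx^\dagger , \tag{8}
$$

or equivalently

$$
xx^\dagger=\frac{\Omega_s-\kappa\Omega_d}{1-\kappa^2},\qquad yy^\dagger=\frac{\Omega_d-\kappa\Omega_s}{1-\kappa^2}. \tag{9}
$$

This proves that the conditions are necessary. Conversely, if they hold, (9) defines $x$ and $y$. Inverting (6) and (4), for instance with $M_t=0$, gives matrix elements that reproduce both matrices. This completes the proof.

Three consequences will be useful.

**Rates.** The diagonal entries of (9) give

$$
\kappa\,\Gamma_s^\sigma\le\Gamma_d^\sigma\le\Gamma_s^\sigma/\kappa . \tag{10}
$$

Any six rates obeying (10) can be realized, since the components of $x$ and $y$ are independent. The left inequality is the exact form of the bound in [12]. Writing $R=\Gamma_d/\Gamma_s$ and summing over the transverse states, we get

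$$
f_L^d\le1-\frac{\kappa}{R}\,(1-f_L^s). \tag{11}
$$

**Interference.** For a self-conjugate final state such as $K^{*0}\bar K^{*0}$, the CP-conserving terms of the untagged angular distribution measure $\Gamma_q^\perp$ and the real part $S_q$ of the $(L,\parallel)$ block of $\Omega_q$. Such data are allowed if and only if (10) holds for $\perp$ and

$$
\kappa S_s\le S_d\le S_s/\kappa \tag{12}
$$

holds as a matrix inequality. Necessity is the real part of (9). For sufficiency, write any real positive semidefinite $2\times2$ matrix as $z_1z_1^T+z_2z_2^T$, with $z_{1,2}$ real. This equals ${\rm Re}\,zz^\dagger$ for $z=z_1+iz_2$, so the real part of (9) can be solved for $x$ and $y$.

**Coherence.** If $B$ and $\bar B$ produce the same polarization state in the $b\to d$ mode, then $\Omega_d$ has rank one. The inequality $\Omega_s\le\Omega_d/\kappa$ then forces $\Omega_s\propto\Omega_d$. Within a pair, different polarization fractions therefore require CP violation.

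Equation (9) also fixes the CP-odd observables up to a single number, the relative phase of $x$ and $y$:

$$
A_sA_s^\dagger-\bar A_s\bar A_s^\dagger=-(A_dA_d^\dagger-\bar A_d\bar A_d^\dagger)=2i\epsilon\,(yx^\dagger-xy^\dagger).
$$

The first equality is Gronau's theorem [11].

## 3. Rescattering effects

We normalize squared amplitudes to branching fractions in units of $10^{-6}$. We neglect phase-space and lifetime differences within a pair, which are at most 2%, and the $B_s$ width difference, which shifts individual rates by up to 6%. The label $T$ denotes the two transverse components together, and $\phi$ is taken to be $s\bar s$. U-spin decompositions like those below are standard [15], and we derive the ones we need.

### 3.1 The decay $B^0\to\phi K^{*0}$

Let $V$ be the $2\times2$ matrix of vector mesons made of $d$ and $s$ quarks. Its diagonal entries are $\omega_d=d\bar d$ and $\phi$, and the other two are $K^{*0}$ and $\bar K^{*0}$. A neutral $B$ meson and the Hamiltonian together transform as a similar matrix $Z$, that is, as a triplet plus a singlet.

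All three polarization structures are symmetric under exchange of the two mesons, so the flavour state is symmetric too. The symmetric square of $V$ contains one triplet and two singlets. The general amplitude is therefore generated by

$$
h_1\,{\rm tr}(ZV)\,{\rm tr}V+{\rm tr}Z\,\big[h_2\,{\rm tr}V^2+h_3\,({\rm tr}V)^2\big],
$$

where each $h_i$ has the form (1). Including the factor for identical particles, we read off

$$
A(B^0\to\phi K^{*0})=h_1,\qquad A(B_s\to\phi\phi)=\sqrt2\,h_1+E,\qquad E=\sqrt2\,(h_2+h_3). \tag{13}
$$

Here $E$ is the amplitude of $B_s\to\omega_d\omega_d$, which forms a pair with $B^0\to\phi\phi$. By (10), its CP-averaged square is at most ${\cal B}(B^0\to\phi\phi)/\kappa$.

To allow for U-spin breaking, we add to the second relation in (13) an arbitrary vector whose CP-averaged norm is at most a fraction $b$ of that of the $B_s\to\phi\phi$ amplitude.

Associate to each mode the point $(\sqrt{\Gamma^L},\sqrt{\Gamma^T})$ in a plane. Its polar angle is $\vartheta=\arccos\sqrt{f_L}$. By the triangle inequality, the map from $(A,\bar A)/\sqrt2$ to this point does not increase distances. The point of $\sqrt2\,h_1$ thus lies in a disc around the point of $\phi\phi$. The tangents from the origin to this disc give

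$$
\big|\vartheta(\phi K^{*0})-\vartheta(\phi\phi)\big|\le\arcsin\left[\sqrt{\frac{{\cal B}(B^0\to\phi\phi)}{\kappa\,{\cal B}(B_s\to\phi\phi)}}+b\right]. \tag{14}
$$

For these inputs the bound is attained, by real amplitudes with $y=0$.

From Table 1, $\vartheta(\phi\phi)=52.0^\circ$ and the square root is below $0.127$. For $b=0$,

$$
0.26\le f_L(B^0\to\phi K^{*0})\le0.51 . \tag{15}
$$

The ceiling rises to $0.71$ for $b=0.2$ and to $0.80$ for $b=0.3$. The $\phi\phi$ data thus imply a suppressed longitudinal fraction in $\phi K^*$, whatever mechanism is responsible.

The measured value lies at the edge of (15). In the symmetry limit it requires ${\cal B}(B^0\to\phi\phi)\ge(1.1\pm0.4)\times10^{-8}$, just below the present limit. A breaking $b\simeq0.12$ would remove this requirement.

### 3.2 The decay $B^+\to\rho^0K^{*+}$

The $B^+$ is a U-spin singlet. The doublet $(\rho^+,K^{*+})$ can be combined with $u\bar u$, with ${\rm tr}V$ or with $V$, which gives three amplitudes $h_4,h_5,h_6$.

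- For $\bar b\to\bar s$, the final states $K^{*+}[u\bar u]$, $K^{*+}\omega_d$ and $\rho^+K^{*0}$ have amplitudes $h_4$, $h_5$ and $h_6$.
- For $\bar b\to\bar d$, the final states $\rho^+[u\bar u]$, $\rho^+\omega_d$ and $K^{*+}\bar K^{*0}$ have amplitudes $h_4$, $h_5+h_6$ and $h_6$.

Since $\sqrt2\rho^0=u\bar u-d\bar d$, setting $N=h_4-h_5-h_6$ gives

$$
\sqrt2\,A(\rho^0K^{*+})=A(\rho^+K^{*0})+N_s,\qquad \sqrt2\,A(\rho^+\rho^0)=N_d . \tag{16}
$$

Let $(x,y)$ be the vectors of the pair $\rho^+K^{*0}$, $K^{*+}\bar K^{*0}$, and let $(x_N,y_N)$ be those of the pair $N_s,N_d$.

The amplitude $N_s$ leads to a final state of isospin $3/2$. Charm rescattering and QCD penguins are isoscalar, so they cannot contribute to it at any order in the strong interaction. We use two published results for what remains.

First, Neubert and Rosner [16] showed that, in the SU(3) limit and neglecting the small Wilson coefficients $C_7$ and $C_8$, the four-quark operators contribute to $N$ with

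$$
M_c=0,\qquad M_t=rM_u,\qquad r=-\frac32\,\frac{C_9+C_{10}}{C_1+C_2}\simeq0.0135 .
$$

By (4), this means $a_c=-a_u\tan\zeta$, with $\tan\zeta=s_{23}c_{23}r/[s_{13}(1-c_{23}^2r)]$. By (6), this part of $N$ obeys $x_N=-\eta\,y_N$ with $\eta=\tan(\zeta-\psi)$. For $s_{13}=0.00373$ and $s_{23}=0.0418$ [1], we find $\zeta=0.152$ and $\psi=0.099$. We take $\eta=0.053\pm0.030$, which allows a 20% correction to $r$.

Second, Beneke, Rohrer and Yang [17] showed that the process $B\to K^*\gamma^*\to K^*\rho^0$ gives a power-enhanced transverse amplitude. Its size follows from the radiative decay. With ${\cal B}(B^+\to K^{*+}\gamma)=39.2\times10^{-6}$ and $\Gamma(\rho^0\to e^+e^-)=7.04$ keV [1], its squared contribution to $N_s$ is

$$
2\,\frac{3\,\Gamma(\rho^0\to e^+e^-)}{\alpha M_\rho}\times39.2=0.29 .
$$

We leave its phase free. Altogether,

$$
x_N=-\eta\,y_N+g,\qquad \|g_\sigma\|\le G_\sigma,\qquad G_L=0,\quad G_T=0.55\pm0.08 . \tag{17}
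$$

The error on $G_T$ is our allowance for moving the photon to $q^2=M_\rho^2$. Equation (17) is the only input beyond flavour symmetry, and it places no restriction on $x$ and $y$.

For $\sigma=L,T$, let $x_\sigma,y_\sigma,n_\sigma$ denote the norms of the $\sigma$ components of $x,y,y_N$. Equations (8), (16) and (17) give

$$
2\,\Gamma^\sigma(\rho^0K^{*+})=\|x-\eta y_N+g\|_\sigma^2+\kappa\,\|y+y_N\|_\sigma^2 .
$$

When $x_\sigma\ge\eta n_\sigma+G_\sigma$, as is the case here, the triangle inequality places this between $F_\sigma^-$ and $F_\sigma^+$, where

$$
F_\sigma^\pm=\big[x_\sigma\pm(\eta n_\sigma+G_\sigma)\big]^2+\kappa\,(n_\sigma\pm y_\sigma)^2 .
$$

Therefore

$$
\frac{F_L^-}{F_L^-+F_T^+}\le f_L(\rho^0K^{*+})\le\frac{F_L^+}{F_L^++F_T^-}. \tag{18}
$$

Both ends are attained. In each sector, take all vectors along one line, with $g$ opposite to $y_N$. For $F^+$, take $y$ along $y_N$ and $x$ opposite to it. For $F^-$, reverse $x$ and $y$. The two sectors can be chosen independently.

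All the norms in (18) follow from data. The trace of (9) gives

$$
\|y\|^2=\frac{0.91-9.2\,\kappa}{1-\kappa^2}=0.51,
$$

so $y_\sigma\le0.715$. This controls up-quark rescattering and annihilation; the idea of bounding them with $b\to d$ rates is familiar from [18].

Next, $x_\sigma^2=\Gamma^\sigma(\rho^+K^{*0})-\kappa y_\sigma^2$ gives $2.096\le x_L\le2.102$ and $2.182\le x_T\le2.188$. Finally, $n_\sigma^2=2\Gamma^\sigma(\rho^+\rho^0)$ to better than 1%, so $n_L=6.75$ and $n_T=1.55$. Taking the least favourable value in each range,

$$
F_L^+=8.47,\qquad F_L^-=4.61,\qquad F_T^+=8.17,\qquad F_T^-=2.43,
$$

and

$$
0.36\le f_L(B^+\to\rho^0K^{*+})\le0.78 . \tag{19}
$$

Little is lost by using the ranges: placing all of $y$ in the longitudinal sector attains $0.77$.

By linear propagation, each end has an experimental error of $0.06$, mostly from $f_L(\rho^+K^{*0})$. The theoretical error is $0.05$. It comes from $\eta$, $G_T$ and a 20% SU(3) uncertainty on $n_\sigma$. SU(3) breaking matters little because the dominant amplitude $x$ is transferred between the two $\rho K^*$ modes by isospin.

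### 3.3 The decays $B_{d,s}\to K^{*0}\bar K^{*0}$

LHCb measures the ratio $\Gamma_s^L/\Gamma_d^L=4.92\pm0.74$ [4]. With Table 1, and assigning the whole relative error of this ratio to $R$, we obtain $R=0.054\pm0.008$. At the central values, (11) then requires $f_L^d\le0.32$, whereas $0.600$ is observed.

The conflict is in the transverse rates:

$$
\Gamma_d^T/\Gamma_s^T=0.026\pm0.004 . \tag{20}
$$

Transverse amplitudes due only to charm rescattering would give $|V_{cd}/V_{cs}|^2=0.053$. No U-spin-symmetric mechanism can give less than $\kappa=0.0435$. The shortfall is about three standard deviations in the logarithm of the ratio. The free-amplitude solution of [13] used older branching fractions, which satisfy (10) within their errors. The longitudinal ratio, usually quoted as the anomaly [4], obeys (10) comfortably.

To describe U-spin breaking, let $M_p^d=DM_p^s$, with $D={\rm diag}(\xi_L,\xi_\parallel,\xi_\perp)$. The results of Section 2 then apply to $D\Omega_sD^\dagger$ and $\Omega_d$. At the central values, (10) allows the six rates exactly when

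$$
0.09\le|\xi_L|\le2.2,\qquad 0.03\le|\xi_\parallel|\le0.76,\qquad 0.03\le|\xi_\perp|\le0.77 . \tag{21}
$$

A breaking of 24% is therefore necessary for the rates, and a uniform breaking of that size is sufficient. The uncertainty on this figure, from (20), is about six percentage points.

Such a moderate breaking has a price. If $\Omega_d$ had rank one, the coherence condition would require $|\xi_L/\xi_\parallel|\simeq|\xi_L/\xi_\perp|\simeq2.8$. With a uniform $\xi$, the $B^0$ and $\bar B^0$ must instead produce different polarization states, and the interference terms in the untagged distribution are diluted.

To quantify this, put $w=\kappa|\xi|^2/R$. Write the off-diagonal entry of $S_q/\Gamma_q$ as $\sqrt{f_L^qf_\parallel^q}\cos\delta_\parallel^q$. Positivity of $S_d/\Gamma_d-wS_s/\Gamma_s$, from (12), gives

$$
\sqrt{f_L^df_\parallel^d}\;|\cos\delta_\parallel^d|\le w\sqrt{f_L^sf_\parallel^s}+\sqrt{(f_L^d-wf_L^s)(f_\parallel^d-wf_\parallel^s)} . \tag{22}
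$$

The right side is concave in $w$. By the Cauchy–Schwarz inequality it is largest at $w=0$, so it does not increase with $w$. A uniform breaking of at most 30% means $w\ge0.396$, and hence

$$
|\cos\delta_\parallel^d|\le0.67 . \tag{23}
$$

This limit rises by about $0.1$ if $R$ or $f_\parallel^d$ is raised by one standard deviation. The earlier LHCb analysis found $|\cos\delta^d_\parallel|=0.81\pm0.13$ [19], which is not yet decisive. The test needs neither flavour tagging nor decay-time information.

## 4. Discussion

Equation (9) gives the complete set of polarization data that the Standard Model and U-spin allow for a pair of decays. It extends the rate bound of [12] to an exact matrix condition, adds the rank constraints, and shows that nothing further follows from the symmetry. We are not aware of an earlier statement of this result or of the bounds (14), (18) and (22).

For the modes of [5], the model estimates become limits valid for any rescattering. The longitudinal fraction in $\phi K^*$ is bounded by the $\phi\phi$ data. The statement that $f_L(\rho^0K^{*+})$ cannot be too large becomes the ceiling $0.78\pm0.08$, which adapts the method of [16] and the photon term of [17] to an unrestricted penguin amplitude. The LHCb value $0.720\pm0.029$ lies just below it. Without the photon term the ceiling would be $0.66$. A better measurement of $f_L(\rho^+K^{*0})$ would sharpen the test: at the central values of the other inputs, the LHCb result requires it to be at least $0.40$.

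There are limits to what has been shown. We have bounded the polarization fractions, not calculated them from QCD. Sufficiency means that suitable matrix elements exist, not that QCD produces them. In $B^0\to K^{*0}\bar K^{*0}$, for example, a uniform breaking needs a mostly longitudinal $y$ that carries at least half of the rate. The numerical errors ignore experimental correlations. We have also treated one group of modes at a time, so the question raised in [14] about 30% breaking is answered only for the $K^{*0}\bar K^{*0}$ rates, not for the global fit.

Within these limits, the data on $\phi K^*$ and $\rho^0K^{*+}$ call for no new effects, while those on $K^{*0}\bar K^{*0}$ disfavour every U-spin-symmetric form of rescattering. If (22) were also violated, what would remain is a breaking above 30%, a breaking that depends on the helicity or on the weak amplitude, or physics beyond the Standard Model.

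## References

[1] S. Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024) 030001.

[2] LHCb Collaboration, arXiv:1508.00788; arXiv:2507.20945.

[3] LHCb Collaboration, Phys. Rev. Lett. 136 (2026) 021803, arXiv:2508.13563.

[4] LHCb Collaboration, Phys. Rev. D 113 (2026) 092002, arXiv:2512.05102. The values of $f_\perp$ are as quoted in [13].

[5] P. Colangelo, F. De Fazio and T. N. Pham, Phys. Lett. B 597 (2004) 291, hep-ph/0406162.

[6] H.-Y. Cheng, C.-K. Chua and A. Soni, Phys. Rev. D 71 (2005) 014030, hep-ph/0409317.

[7] A. L. Kagan, Phys. Lett. B 601 (2004) 151.

[8] M. Beneke, J. Rohrer and D. Yang, Nucl. Phys. B 774 (2007) 64.

[9] J. Chai, S. Cheng, F.-Q. Hu, Y. Li, J.-Y. Shen and D.-C. Yan, arXiv:2607.22093.

[10] A. Datta, A. V. Gritsan, D. London, M. Nagashima and A. Szynkman, Phys. Rev. D 76 (2007) 034015.

[11] M. Gronau, Phys. Lett. B 492 (2000) 297, hep-ph/0008292.

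[12] R. Fleischer and S. Recksiegel, Phys. Rev. D 71 (2005) 051501.

[13] D. Choudhury, S. Kumbhakar, A. Kundu and S. Nandi, arXiv:2601.05324.

[14] B. Bhattacharya, M. Bouchard, A. Jean, D. London and I. Ray, arXiv:2607.27202.

[15] A. Soni and D. A. Suprun, Phys. Rev. D 75 (2007) 054006.

[16] M. Neubert and J. L. Rosner, Phys. Lett. B 441 (1998) 403.

[17] M. Beneke, J. Rohrer and D. Yang, Phys. Rev. Lett. 96 (2006) 141801.

[18] Y. Grossman, Z. Ligeti, Y. Nir and H. Quinn, Phys. Rev. D 68 (2003) 015004.

[19] LHCb Collaboration, JHEP 07 (2019) 032, arXiv:1905.06662.
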